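\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\N}{\mathrm N}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

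\title[The $p$-adic Interpolation of Critical $L$-values]{The $p$-adic Interpolation of All Critical $L$-values for Classical Groups at Finite Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $p$-adic standard $L$-functions for holomorphic cusp forms of finite slope on symplectic, unitary, quaternionic unitary and quaternionic orthogonal groups over totally real fields. The weight may be vector valued, and the level and the Witt index are arbitrary. The prime $p$ is any prime at which the group has a Siegel parabolic subgroup matching its hermitian structure. We interpolate the values at all critical points and keep every Euler factor away from $p$. The factors at $p$ and $\infty$ are those of Coates and Perrin-Riou, and the order of growth is at most the slope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The critical values of a motivic $L$-function are expected to be interpolated by a $p$-adic distribution. Coates and Perrin-Riou \cite{CPR,Co} predict the interpolation formula, and Panchishkin \cite{Pa} predicts the growth. Jin \cite{J1} studied this problem for standard $L$-functions on four families of classical groups, for ordinary forms of scalar weight and at one critical point. We treat vector weights, finite slope and the whole critical range. The next three subsections state the results and relate them to earlier work. The main one is Theorem \ref{main}.

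\subsection{Integral representations}

Let $B$ be a simple algebra of degree $n$ over its center $E$, a number field, with reduced norm $\nu$ and reduced trace $\tr$. Let $*$ be an involution of $B$ whose fixed field $F$ in $E$ is totally real. Let $G$ be the identity component of the $F$-group $\{g\in B:g^*g=1\}$, and put $\g=\{x\in B:x^*=-x\}$. Tensor products of algebras are taken over $\Q$. We assume that $G$ is of hermitian type: there is $J\in\g\otimes\R$ with $J^2=-1$ such that $x\mapsto Jx^*J^{-1}$ is a positive involution. There are three types.
\begin{center}
\begin{tabular}{llll}
(Type A) & $E$ is a CM field, & $\rho=(n-1)/2$, & Case V of \cite{J1},\\
(Type C) & $E=F$, $*$ is symplectic, & $\rho=n/2$, & Cases II and III,\\
(Type D) & $E=F$, $*$ is orthogonal, & $\rho=n/2-1$, & Case IV.
\end{tabular}
\end{center}

Over an extension of $\Q$, let $\eps$ be an element of $\g$ with $\eps^2=1$. We put
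\[
e=\tfrac12(1+\eps),\quad A=eBe,\quad \mathfrak u^+=\g\cap eBe^*,\quad \mathfrak u^-=\g\cap e^*Be,
\]
and $\ell(a)=a+a^{*-1}\in G$, $\nu_A(a)=\nu(a+e^*)$ for $a\in A^\times$. We call $\ell(A^\times)(1+\mathfrak u^+)$ the Siegel parabolic subgroup of $\eps$. For $\eps_\infty=\ii J\in\g\otimes\C$ we have $A_\infty\cong\prod_{\sigma:E\to\C}\mathrm{Mat}_{n_\sigma}(\C)$, and $\ell(A_\infty^\times)$ is the complexification of a maximal compact subgroup of $G(F_\infty)$. In type A the pairs $(n_\sigma,n_{\bar\sigma})$ are the signatures. Otherwise $n_\sigma=n/2$.

Fix any prime $p$ and an isomorphism $\iota:\C\to\Qb_p$. We make the following assumptions.
\begin{enumerate}
\item $\Pi$ is a cuspidal automorphic representation of $G(\A)$ and $\Pi_\infty$ is a holomorphic discrete series. Its lowest $K$-type, which is killed by $\mathfrak u^-$, has highest weight $\bl=(l_{\sigma,1}\ge\dots\ge l_{\sigma,n_\sigma})_\sigma$. We write $\lambda_{\sigma,i}=l_{\sigma,i}+n_\sigma-i-\rho$ for the Harish-Chandra parameter.
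\item $\chi_1$ is a Hecke character of $E$. In types C and D it has finite order and we put $t_\sigma=w=0$. In type A, $\chi_{1,\infty}(x)=\prod\sigma(x)^{t_\sigma}$ with $t_\sigma\in\rho+\Z$ and $t_\sigma+t_{\bar\sigma}=w$. The integer $\lambda=\min(t_\sigma+\lambda_{\sigma,i})$ satisfies $2\lambda>w$.
\item There is $\eps_p\in\g\otimes\Q_p$ conjugate to $\iota(\eps_\infty)$ under $G(F\otimes\Qb_p)$, and the normalized Jacquet module of $\Pi_p$ along its Siegel parabolic subgroup is nonzero. We fix an irreducible subquotient $\varrho$, a representation of $A_p^\times$ with central character $\omega_\varrho$.
\end{enumerate}
The inequality in (2) is automatic in type C. In type D it says $l_{\sigma,n/2}\ge n/2$. For the totally isotropic groups of \cite{J1}, the element $\eps_p$ exists for every $p$. In type C it exists unless $n/2$ is odd and $B$ ramifies above $p$. For unitary groups of hermitian spaces at split $p$, its existence is the usual ordinary hypothesis on the signatures. The Jacquet module is nonzero, for instance, if $\Pi_p$ has an Iwahori fixed vector.

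Let $\mathcal X$ be the set of characters $\theta=\chi|\cdot|^j$, where $\chi$ is a finite order character of $\mathrm{Cl}_E^+(p^\infty)$, $j\in\Z$, and
\begin{equation}\label{crit}
\begin{aligned}
&1-\lambda\le j\le\lambda-w&&\text{in types A, D},\\
&1-\lambda\le j\le0,\quad(\chi_1\chi)_v(-1)=(-1)^{\rho+1-j}\text{ for }v|\infty&&\text{in type C}.
\end{aligned}
\end{equation}
In types A and D these $j$ are all the critical points of $L(s,\Pi\times\chi_1\chi)$. In type C they are the critical points to the left of the center, and the others are covered by Corollary \ref{right}. Let $\psi=\psi_\Q\circ\Tr_{E/\Q}$, where $\psi_\Q$ is the character of $\A_\Q/\Q$ equal to $\mathbf e(x)=\exp(2\pi\ii x)$ on $\R$. We put
\begin{equation}\label{L}
\mathcal L(\theta)=\prod_{\sigma,i}\frac{\Gamma(j+t_\sigma+\lambda_{\sigma,i})}{(2\pi\ii)^{j+t_\sigma+\lambda_{\sigma,i}}}\cdot
\left.\frac{L^p(s,\Pi\times\chi_1\chi)}{\gamma(s,\varrho\times(\chi_1\chi)_p,\psi_p)}\right|_{s=j}.
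\end{equation}
Here $L^p$ is the product of Yamana's standard $L$-factors \cite{Y} over \emph{all} finite places not above $p$. The denominator is the Godement--Jacquet $\gamma$-factor \cite{GJ} of $\varrho$ twisted by $(\chi_1\chi)_p\circ\nu_A$. Thus the factors at $p$ and $\infty$ are the modified Euler factors of \cite{Co}, up to a constant.

\begin{thm}\label{intro1}
(Theorem \ref{intrep}) For $\theta\in\mathcal X$ the quotient in \eqref{L} is holomorphic at $s=j$. Up to a nonzero factor, $\mathcal L(\theta)$ is the integral of a pulled back Eisenstein series against two forms in $\Pi$. The two forms do not depend on $\theta$, and the pullbacks for all $\theta$ lie in one finite dimensional space.
\end{thm}

The ramified factors in \cite[Theorem 1.1]{J1} are defined by Hecke eigenvalues and are not compared there with those of \cite{Y}. Theorem \ref{intro1} uses the factors for which the functional equation is known.

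\subsection{The algebraic result}

Let $\ff\in\Pi$ be an arithmetic holomorphic form. Let $\Omega$ be its Petersson norm $\langle\ff,\ff\rangle$, multiplied in type A by a CM period; see \eqref{period}.

\begin{thm}\label{alg}
For every $\theta\in\mathcal X$ we have $\mathcal L(\theta)/\Omega\in\Qb$.
\end{thm}

Results of this kind are proved in \cite{BS,S4,L1,HK} for symplectic groups, in \cite{S4,EHLS} for unitary groups, and in \cite{BJ,J1} for quaternionic groups and scalar weights. We include Theorem \ref{alg} because it identifies the period in the next theorem.

\subsection{The $p$-adic $L$-function}

Write $\N=\N_{E/\Q}$. The $p$-adic avatar of $\theta=\chi|\cdot|^j$ is the character $\hat\theta(x)=\iota(\theta(x)\N(x_\infty)^{-j})\N(x_p)^j$ of $\mathrm{Cl}_E^+(p^\infty)$. Let $\langle\mathbf N\rangle$ be the projection to $1+2p\Z_p$ of the avatar of $|\cdot|$, and let $\Gamma\cong\Z_p$ be its image. Let $\bd$ be the number of integers $j$ in \eqref{crit}, so that $\bd=2\lambda-w$ in types A, D and $\bd=\lambda$ in type C. The \emph{slope} of $\varrho$ is
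\[
\bh=\mathrm{ord}_p\bigl(\iota\,\omega_\varrho(p)\bigr)+\sum_{\sigma,i}\lambda_{\sigma,i}.
\]
It is the valuation of an eigenvalue of the normalized Hecke operator attached to $\ell(p)$, and $\bh=0$ is the ordinary case.

Put $R(\theta)=1$ in types A and D. In type C the $L$-function can have an abelian factor with a pole. There we fix any finite idele $\mathfrak a$ with $\mathfrak a_p=1$ and put $R(\theta)=1-(\chi_1\theta)(\mathfrak a)^2|\mathfrak a|^{-2}$. If $\chi_1^2$ ramifies at a finite place not above $p$, this can be made a nonzero constant.

\begin{thm}\label{main}
Assume (1)--(3) and put $\mu(\theta)=\iota\bigl(R(\theta)\mathcal L(\theta)/\Omega\bigr)$ for $\theta\in\mathcal X$.

(a) There is a constant $C$ with the following property. For every $\bc\ge1$ and all $a_\theta\in\Qb_p$, indexed by the $\theta\in\mathcal X$ of conductor dividing $p^{\bc}$,
\begin{equation}\label{kummer}
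\Bigl|\sum_\theta a_\theta\,\mu(\theta)\Bigr|_p\le C\,p^{\bc\bh}\sup_{x\in\mathrm{Cl}_E^+(p^\infty)}\Bigl|\sum_\theta a_\theta\,\hat\theta(x)\Bigr|_p.
\end{equation}

(b) If $\bh=0$, there is a bounded measure $\boldsymbol\mu$ on $\mathrm{Cl}_E^+(p^\infty)$ with $\int\hat\theta\,d\boldsymbol\mu=\mu(\theta)$ for all $\theta\in\mathcal X$. It is unique, provided that in type C we require it to vanish on characters with the other signs at infinity.

(c) Let $0\le\bh<\bd$, and let $\theta_0\in\mathcal X$ have $j=1-\lambda$. There is a unique distribution $\boldsymbol\mu$ on $\Gamma$ of order at most $\bh$ such that, for all finite order characters $\chi'$ of $\Gamma$ and all $0\le j'<\bd$,
\[
\int_\Gamma\chi'(x)x^{j'}d\boldsymbol\mu(x)=\mu(\theta),\qquad\text{where }\hat\theta=\hat\theta_0\cdot\chi'(\langle\mathbf N\rangle)\langle\mathbf N\rangle^{j'}.
\]
\end{thm}

The corresponding result \cite[Theorem 1.3]{J1} concerns ordinary forms of parallel scalar weight, an odd prime and the largest critical point. It also imposes conditions on the level, a parity condition for symplectic groups and a nonsplit condition for unitary groups. Theorem \ref{main} has none of these restrictions. There are two other differences. We work at all places above $p$ at once, as the cyclotomic variable requires. Also, for groups that are not totally isotropic, the formula in \cite{J1} has fewer Gauss sums than the factor of Coates and Perrin-Riou, and it is stated at some primes where (3) fails. We neither use nor recover that formula.

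For quaternionic groups, the only other construction we know is \cite{J2}. It treats totally isotropic groups over $\Q$, ordinary forms of scalar weight, primes split in the quaternion algebra, and points to the right of the center.

For symplectic groups, the ordinary case over $\Q$ is due to B\"ocherer and Schmidt \cite{BS}, and to Liu and Liu--Rosso \cite{L1,LRo} for vector weights and in families. Courtieu and Panchishkin \cite{CP} treat finite slope for even genus and scalar weight, with a growth bound of about $2\bh$.

For unitary groups, ordinary forms are treated in \cite{EHLS,Ma} at split primes and in families, and in \cite{Bo} at inert primes for totally isotropic groups. We know of no earlier construction for non-ordinary forms on quaternionic groups, or on indefinite unitary groups of general rank. Most of the works above also omit the Euler factors at bad places.

The main obstacle is that $G$ may have no cusps and the Shimura varieties may have bad reduction at $p$. We evaluate forms on $G\times G$ only on the prime-to-$p$ Hecke orbit of one ordinary CM point. Each such point lies on a Hilbert modular subvariety for the doubled group, and there Katz's theory \cite{Ka} bounds the value by Fourier coefficients, for every $p$. A similar use of Hilbert modular subvarieties is Chai's \cite{Ch}. Descending to a fixed finite dimensional space by a Hecke operator at $p$ is the method of \cite{BS,CP}.

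Section \ref{s2} sets up the doubling integral and the CM point. The local integrals are computed in Sections \ref{s3} and \ref{s4}. Section \ref{s5} proves congruences for the Eisenstein series, and Section \ref{s6} deduces the theorems.

\section{The Doubling Method and a CM Point}\label{s2}

\subsection{The global integral}

For $a\in B^\times$, $x\in\g$ and $g_1,g_2\in G$ put
\[
\mathbf w=\mat0110,\quad\mathbf m(a)=\mat a00{a^{*-1}},\quad\mathbf u(x)=\mat1x01,\quad
(g_1,g_2)=\frac12\mat{g_1+g_2}{g_1-g_2}{g_1-g_2}{g_1+g_2}.
\]
These lie in the identity component $H$ of $\{h\in\mathrm{Mat}_2(B):h\,\mathbf w\,{}^th^*=\mathbf w\}$, and $(g,g)=\mathbf m(g)$. The elements $\mathbf m(a)\mathbf u(x)$ form a parabolic subgroup $P$ with modulus $|\nu(a)|^{2\rho+1}$, where $|\cdot|$ is the norm of $E$. The varieties $G$ and $H$ are rational, so they satisfy weak approximation.

On $\g$ we use measures that are self-dual for $\psi(\tr xy)$. On $G(\A_f)$ we give open compact subgroups rational volume. On $G(F_\infty)$ we use $\pi^{-d_1}$ times the measure of a rational volume form, where $d_1=\sum_\sigma n_\sigma(n_\sigma+1)/2$. Up to an algebraic factor, this is the usual measure giving the maximal compact subgroup volume one.

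The group $G\times1$ is open and dense in $P\backslash H$. Hence, for functions $\phi$ on $H(F_\infty)$ that transform under $P$ by the modulus, the integral
\begin{equation}\label{oint}
\oint\phi=\int_{G(F_\infty)}\phi((g,1))\,dg
\end{equation}
is invariant under right translation. It equals a constant in $\pi^{-d_1}\Qb^\times$ times $\int\phi(\mathbf w\mathbf u(x))dx$, because the change of variables $x=(g-1)^{-1}(g+1)$ is rational.

For a local or global quasi-character $\xi$ put $\eta=\xi|\cdot|^\rho$. Let $I(\xi)$ be the space of smooth functions on $H$ with $f(\mathbf m(a)\mathbf u(x)h)=\eta(\nu(a))f(h)$. For $\beta\in\g$ define
\[
Z(f)=\int_Gf((g,1))\Pi(g)\,dg,\qquad W_\beta(h,f)=\int_\g f(\mathbf w\mathbf u(x)h)\psi(\tr\beta x)\,dx.
\]
These are understood by continuation along sections $f_s\in I(\xi|\cdot|^s)$. Let $\mathbf E(h;f_s)$ be the Eisenstein series. The basic identity of \cite{PSR} (see also \cite{Y}) says that for $\varphi\in\Pi$ and $\mathrm{Re}(s)$ large,
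\begin{equation}\label{basic}
\xi(\nu(g_2))^{-1}\int_{G(F)\backslash G(\A)}\mathbf E((g_1,g_2);f_s)\varphi(g_1)\,dg_1=(Z(f_s)\varphi)(g_2).
\end{equation}
There is a symmetric identity in the other variable. From now on $\xi=\chi_1\theta$.

\subsection{The Cayley transform}

For $\eps$ as in the introduction put
\[
\gamma=\mat1{\eps/2}{-\eps}{1/2}\in H.
\]
We write $\gamma_\infty$ and $\gamma_p$ for the elements attached to $\eps_\infty$ and $\eps_p$. If $h$ has bottom row $(c,d)$, then $h\gamma$ has bottom row $(c',d')=(c-d\eps,\frac12(c\eps+d))$. When $c'$ is invertible we put
\[
X(h)=c'^{-1}d'\in\g,\qquad\jmath(h)=\nu((d-c\eps)^*)=\nu(\eps)\nu(c'^*).
\]

\begin{lem}\label{cayley}
Let $g=(1+x)\ell(a)(1+y)$ with $x\in\mathfrak u^+$, $a\in A^\times$, $y\in\mathfrak u^-$. Then
\[
X((g,1))=\tfrac12(x+y-a+a^*),\qquad\jmath((g,1))=\nu_A(a)^{-1}.
\]
\end{lem}

\begin{proof}
We have $c'=ge^*-e=(1+x)(a^{*-1}-e)$ and $2d'=ge+e^*=(1+x)(a+a^{*-1}y+e^*-x)$. The inverse of $a^{*-1}-e$ is $a^*-e$, which gives $X$. Finally $d-c\eps=-c'\eps=(1+x)(a^{*-1}+e)$.
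\end{proof}

\subsection{An ordinary CM point}

The next argument follows \cite[Lemma 5.12]{LRp}.

\begin{lem}\label{cm}
After conjugating $J$ by $G(F_\infty)$ and $\eps_p$ by $G(F_p)$, there is a $*$-stable CM field $K$ with $E\subset K\subset B$ and $[K:E]=n$ such that $J\in K\otimes\R$, $\eps_p\in K\otimes\Q_p$ and $\iota(\eps_\infty)=\eps_p$.
\end{lem}

\begin{proof}
By weak approximation on $\g$ there is a maximal torus $T\subset G$ with prescribed conjugacy classes at finitely many places. Let $K$ be its centralizer in $B$, and $K^+$ the subalgebra of $K$ fixed by $*$. Then $T=\{x\in K:x^*x=1\}$. We choose $T$ so that, after conjugation, $J\in K\otimes\R$ and $\eps_p\in K\otimes\Q_p$. We also arrange that $K^+$ is a field at one auxiliary place where $G$ splits. The involution $*$ is positive on $K$, so $K$ is a CM field.

We have $\iota^{-1}(\eps_p)=u\,\eps_\infty$ for a vector of signs $u\in K^+\otimes\R$. We claim that some $c\in K^+$ with signs $u$ has the form $b^*b$ with $b\in B^\times$. It suffices that the class of $c$ in $H^1(F,T)=K^{+\times}/\N_{K/K^+}K^\times$ becomes trivial in $H^1(F,G)$. The Hasse principle holds for $G$ \cite[Chapter 6]{PR}, so this is a local question. In type C all the local cohomology sets are trivial.

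In types A and D, the elements $u\eps_\infty$ and $\eps_\infty$ are conjugate under the Weyl group, by assumption (3). So above each real place of $F$ the minus signs of $u$ can be grouped in pairs such that $u=\prod\alpha^\vee(-1)$, where the $\alpha$ are strongly orthogonal noncompact roots. This cocycle comes from a product of groups $\mathrm{SL}_2$ over $\R$, so it is trivial in $H^1(\R,G)$. The number of minus signs is even. By class field theory there is therefore a $c$ with signs $u$ that is a local norm at every finite place. This proves the claim.

Since $c$ commutes with $K$, we have $(bxb^{-1})^*=bx^*b^{-1}$ for $x\in K$. The element $J'=buJb^{-1}$ has square $-1$ and equals $aJa^*$ with $a=b|c|^{-1/2}$. So $J'J^{-1}$ is a positive element of $G(F_\infty)$, and its square root conjugates $J$ to $J'$. The element $b\eps_pb^{-1}=\iota(\ii J')$ is then conjugate to $\eps_p$ over $\Qb_p$. It is so over $\Q_p$, because geometrically conjugate rational cocharacters are rationally conjugate. Now replace $(K,J,\eps_p)$ by $(bKb^{-1},J',b\eps_pb^{-1})$.
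\end{proof}

We fix $K$, $K^+$ and $T$ as in the lemma. We identify $A_\infty$ with $\prod\mathrm{Mat}_{n_\sigma}(\C)$, over $\Qb$, so that $e(K\otimes\C)$ is diagonal. The pairs $(\sigma,i)$ then index a CM type of $K$, and also the real places of $K^+$. Let $\mathbf p=(\mathbf p_{\sigma,i})$ be Shimura's periods of this CM type \cite[Section 11]{S4}, chosen real.

Let $\ff$ be a highest weight vector, with respect to $T$, in the lowest $K$-type of $\Pi$. We call $\ff$ \emph{arithmetic} if its values on $G(\A_f)$ lie in $\mathbf p^{\bl}\,\Qb$. By the theory of canonical models \cite{Ha,S4}, holomorphic cusp forms are spanned by arithmetic ones. So we may realize $\Pi$ so that it contains an arithmetic $\ff\ne0$. We put
\begin{equation}\label{period}
\mathbf k_{\sigma,i}=2l_{\sigma,i}+t_\sigma-t_{\bar\sigma},\qquad\Omega=\mathbf p^{\mathbf k-2\bl}\langle\ff,\ff\rangle.
\end{equation}
The translates of $\ff$ under $G(\A_f)$ span a $\Qb$-structure on the finite part of $\Pi$. By Schur's lemma the Petersson product takes values in $\langle\ff,\ff\rangle\Qb$ on it. We factor $\Pi=\otimes\Pi_v$ and $\overline\Pi=\otimes\Pi_v^\vee$ over $\Qb$ so that the Petersson product is $\langle\ff,\ff\rangle\prod_v\langle\cdot,\cdot\rangle_v$.

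Choose $\zeta\in K$ with $\zeta^*=-\zeta$ and $\zeta J^{-1}$ totally positive. We embed
\begin{equation}\label{sl2}
\mathrm{Res}_{K^+/F}\mathrm{SL}_2\to H,\qquad\mat abcd\mapsto\mat a{b\zeta}{c\zeta^{-1}}d.
\end{equation}
Both $\gamma_\infty$ and $\gamma_p$ lie in this subgroup. Put $z_0=\eps_\infty\zeta^{-1}$, a point of the product of upper half planes. A nearly holomorphic Hilbert modular form $\mathbf f$ of weight $\mathbf k$ on $\mathrm{SL}_2(\A_{K^+})$ has an expansion
\[
\mathbf f(g_\infty)=(cz_0+d)^{-\mathbf k}\sum_\alpha a(\alpha;(\pi y)^{-1})\,\mathbf e(\Tr\alpha z),\qquad z=g_\infty z_0=x+\ii y,
\]
with polynomials $a(\alpha;\cdot)$. In the next proposition the constant is independent of the level at $p$.

\begin{prop}\label{katz}
Fix $\mathbf k$, a bound for the degree of near holomorphy, a level away from $p$, and a lattice of upper unipotent matrices in $\mathrm{SL}_2(K_p^+)$. There is $C$ such that every $\mathbf f$ with these data, invariant under the lattice, satisfies
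\[
|\iota\,\mathbf f(\gamma_p)|_p\le C\sup_\alpha|\iota\,a(\alpha;0)|_p.
\]
If all the $a(\alpha;\cdot)$ have algebraic coefficients, then $\mathbf f(\gamma_p)\in\mathbf p^{\mathbf k}\,\Qb$.
\end{prop}

\begin{proof}
The last assertion is Shimura's \cite[Section 14]{S4}. For the first, multiply $\mathbf f$ by a fixed holomorphic form of level one and large weight that does not vanish at $\gamma_p$. Its coefficients are $p$-adically bounded, so we may assume that the weight exceeds twice the degree. Then $\mathbf f=\sum_r\nabla^r\mathbf f_r$, with Maass--Shimura operators $\nabla^r$ and holomorphic forms $\mathbf f_r$ of the same level \cite[Lemma 4.10]{S1}. Hence $\sum a(\alpha;0)q^\alpha=\sum_r\vartheta^r\mathbf f_r$, where $\vartheta^r$ multiplies $q^\alpha$ by $\alpha^r$.

There are a lattice $L_0\subset(K^+)^2$ adapted to the standard basis and an integer $M$ prime to $p$, both independent of $\mathbf f$, such that the $\mathbf f_r$ have level $\Gamma_{00}(Mp^c)$ for some $c$, in the notation of \cite{Ka,DR}. The element $\gamma_p$ corresponds to an abelian variety $\mathcal A$: the quotient of $(K^+\otimes\C)^2$ by the line through ${}^t(z_0,1)$ and by the lattice $\gamma_pL_0$. Its level structure at $p$ is given by the first column of $\gamma_p$.

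The field $K$ acts on $(K^+)^2$ with eigenlines ${}^t(\pm z_0,1)$. So $\mathcal A$ has complex multiplication by $K$, and its Lie algebra is the eigenline ${}^t(-z_0,1)$. By Lemma \ref{cm}, the columns of $\gamma_p$ are proportional to ${}^t(-\iota z_0,1)$ and ${}^t(\iota z_0,1)$, in this order. Hence the CM type is $p$-ordinary and the order of $\mathcal A$ is maximal at $p$. Moreover, the level structure is an isomorphism onto the connected part of the $p$-divisible group of the good reduction model of $\iota\mathcal A$. So we have a point of the Igusa tower that does not depend on $\mathbf f$.

By Katz's comparison of the complex and $p$-adic differential operators at ordinary CM points \cite[Sections 2.4, 2.6, 5.1]{Ka}, the number $\iota\mathbf f(\gamma_p)$ is the value of the $p$-adic modular form $\sum\vartheta^r\iota\mathbf f_r$ at this point, times a ratio of periods depending only on $\mathbf k$. The $q$-expansion principle says that a $p$-adic modular form with integral $q$-expansion takes integral values; see \cite[Section 1.9]{Ka} and \cite[Sections 4, 5]{DR}. This gives the bound.
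\end{proof}

\section{The Local Integrals at Finite Places}\label{s3}

\subsection{The places away from $p$}

Let $v\nmid p$ be a finite place of $F$. We regard $\mathcal R_v=\Qb[E_v^\times/\mathcal O_{E_v}^\times]$ as the ring of Laurent polynomials in an unramified character $\theta_v$. Its Gauss norm is the maximum of $|\iota(\cdot)|_p$ on the coefficients. This norm is multiplicative, so it extends to the fraction field. For invertible $\beta\in\g$ put $L_{\beta,v}(\xi)=1$ in types A and D. In type C put $L_{\beta,v}(\xi)=L(0,\xi_v\chi_{\beta,v})$, where $\chi_\beta$ is the quadratic character attached to $(-1)^\rho\nu(\beta)$. Fix $\Qb$-rational vectors $\varphi_v\in\Pi_v$ and $\varphi'_v\in\Pi_v^\vee$ with pairing $1$, spherical for almost all $v$.

\begin{prop}\label{away}
There is a section $f_v\in I(\chi_{1,v}\theta_v)$, rational in $\theta_v$ and invariant under a fixed open subgroup, such that:

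(1) $\langle Z(f_v)\varphi_v,\varphi'_v\rangle=L(0,\Pi_v\times\xi_v)$;

(2) for invertible $\beta$ and $h\in H(F_v)$ we have $W_\beta(h,f_v)=L_{\beta,v}(\xi)S_{\beta,h}(\theta_v)$, where $S_{\beta,h}\in\mathcal R_v$ has Gauss norm at most a constant $C_v$.

For almost all $v$ the section is spherical, $C_v=1$, and $S_{\beta,1}=1$ when $\beta$ is unimodular.
\end{prop}

\begin{proof}
For almost all $v$ take the spherical section multiplied by the usual product $b_v$ of abelian $L$-factors. Then (1) is the unramified computation \cite{PSR,Y}. That $S_{\beta,h}$ is a Laurent polynomial, equal to $1$ in the unimodular case, is \cite[Theorem 13.6]{S3}.

At each remaining place we use an $H(F_v)$-stable $\mathcal R_v$-module of rational sections with two properties: $W_\beta/L_{\beta,v}$ maps it into $\mathcal R_v$, and its zeta integrals span the fractional ideal generated by the $L$-factor.

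If $E_v$ is a field, take the module of good sections. It is spanned by the standard sections of $I(\xi)$ and by the images of the standard sections of $I(\xi')$ under the normalized intertwining operator $M^\dagger$, where $\xi'(x)=\xi(x^*)^{-1}|x|$. It is defined over $\Qb$. The second property is \cite[Theorem 5.2]{Y}. The operator $M^\dagger$ is normalized \cite{LR,Y,Kk} so that
\[
W_\beta(h,M^\dagger f)/L_{\beta,v}(\xi)=u_\beta\cdot W_\beta(h,f)/L_{\beta,v}(\xi'),\qquad u_\beta\in\mathcal R_v^\times.
\]
For a standard section, $W_\beta$ is an integral over a large lattice \cite{Kr}, so it lies in $\mathcal R_v$. This gives the first property. In type D the references use the full orthogonal groups. This makes no difference. The operator $M^\dagger$ preserves the two components because $\mathbf w\in H$, and the constituents of an irreducible representation restricted to $G$ are conjugate by an element $g$ with $(g,g)\in P$.

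If $E_v=F_v\times F_v$, write $B_v=B_1\times B_2$ and $\eta=(\eta_1,\eta_2)$, so that $H(F_v)=\mathrm{GL}_2(B_1)$. Take the span of the sections
\[
f(h)=\eta_1(\nu(h))\int_{B_1^\times}\phi(tc,td)\,\eta_1\eta_2(\nu(t))\,d^\times t,
\]
with $\phi$ a $\Qb$-valued Schwartz function. For $\phi(c,d)=\phi_1(d+c)\phi_2(d-c)$, the substitution $g\mapsto t^{-1}g$ separates the zeta integral into Godement--Jacquet integrals for $\Pi_v\otimes\xi_1$ and $\Pi_v^\vee\otimes\xi_2$. This gives the second property. The integrand of $W_\beta$ contains a partial Fourier transform of $\phi$ evaluated at $(t,\beta t^{-1})$. It has compact support in $t$, which gives the first property.

In both cases the $L$-factor is a finite sum of zeta integrals. Since $\Pi_v\otimes\Pi_v^\vee$ is irreducible, the vectors in this sum are combinations of translates of $\varphi_v\otimes\varphi'_v$. Moving the translations onto the sections produces a single $f_v$ satisfying (1).

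It remains to bound the Gauss norms. The algebraic Hecke character $\chi_1|\cdot|^\rho$ takes $p$-adic unit values on $E_v^\times$. Volumes of lattices in $\g(F_v)$ and values of $\psi$ are also $p$-adic units. So for a standard section, the norm of $W_\beta(h,\cdot)$ is at most the supremum of the section on a maximal compact subgroup. The section $f_v$ is a fixed combination of standard sections with rational function coefficients. Finally, $L_{\beta,v}$ and $b_v$ have norm one.
\end{proof}

\subsection{The section at $p$}

Here $\eps=\eps_p$, and $\delta$ is the modulus of its Siegel parabolic subgroup. Let $\mathcal O$ be a $*$-stable order of $B\otimes\Q_p$ containing $e$, and $\mathcal O_A=e\mathcal Oe$. A principal congruence subgroup for $\mathcal O$ has the form
\[
\mathcal K_p=(1+\mathcal U^+)\,\ell(U)\,(1+\mathcal U^-),
\]
with lattices $\mathcal U^\pm\subset\mathfrak u^\pm$ and $U\subset\mathcal O_A^\times$. We fix one so small that $\chi_1\circ\nu_A$ is trivial on $U$ and $\varrho$ has a $U$-bi-invariant coefficient $c_\varrho$ with $c_\varrho(1)=1$. Casselman's canonical lifting from the Jacquet module \cite[Section 4]{Ca} gives $\mathcal K_p$-fixed vectors $\varphi_p,\varphi_p'$ such that
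\begin{equation}\label{cass}
\langle\Pi_p(\ell(a))\varphi_p,\varphi'_p\rangle=\delta(a)^{1/2}c_\varrho(a)\qquad(a\in\mathcal O_A\cap A^\times).
\end{equation}
All these data can be chosen over $\Qb$. Put $\alpha_p=\delta(p)^{1/2}\omega_\varrho(p)$. In each type $\dim_{\Q_p}\mathfrak u^+=\sum(l_{\sigma,i}-\lambda_{\sigma,i})$, so
\begin{equation}\label{slope}
\bh=\mathrm{ord}_p(\iota\alpha_p)+\sum l_{\sigma,i}.
\end{equation}

Let $\mathcal V^\pm\subset\mathfrak u^\pm$ be the lattice dual to $\frac12\mathcal U^\mp$. Write $\beta=\beta^++b-b^*+\beta^-$ with $\beta^\pm\in\mathfrak u^\pm$ and $b\in A$. For an integer $m\ge0$ put
\[
\Phi(\beta)=\theta_p(\nu_A(b))\quad\text{if }b\in U,\ \beta^+\in p^{2m}\mathcal V^+,\ \beta^-\in\mathcal V^-,
\]
and $\Phi(\beta)=0$ otherwise. Let $f_{p,s}\in I(\xi_p|\cdot|^s)$ be the section supported in the big cell with $f_{p,s}(\mathbf w\mathbf u(x))=\int\Phi(\beta)\psi(-\tr\beta x)d\beta$. Then
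\begin{equation}\label{Wp}
W_\beta(1,f_{p,s})=\Phi(\beta).
\end{equation}
For large $m$ the support of $\Phi$ consists of invertible elements. Put
\[
f^\sharp_{p,s}(h)=f_{p,s}\bigl(h\,(\ell(p)^{-m},1)\,\gamma_p\bigr).
\]
Sections of this kind, and the use of the Godement--Jacquet functional equation below, come from \cite{BS,EHLS,L1,LRo}.

\begin{prop}\label{atp}
There are constants $c_0$ and $C_p\in\Qb^\times$ with the following property. Let $\theta$ have conductor dividing $p^{\bc}$, and let $m\ge\bc+c_0$. Then $g\mapsto f^\sharp_{p,s}((g,1))$ is bi-invariant under $\mathcal K_p$, and
\[
\langle Z(f^\sharp_{p,s})\varphi_p,\varphi'_p\rangle=C_p\,\alpha_p^m\,\theta_p(-1)^n\,\gamma(s,\varrho\times\xi_p,\psi_p)^{-1}.
\]
\end{prop}

\begin{proof}
We absorb $s$ into $\xi$. The letters $C,C'$ denote nonzero algebraic constants independent of $\theta$ and $m$. The function vanishes unless $ge^*-e$ is invertible, that is, unless $g=(1+x)\ell(a)(1+y)$. In that case $g\ell(p)^{-m}=(1+x)\ell(p^{-m}a)(1+p^{-2m}y)$. The volume of $p^{2m}\mathcal V^+$ is proportional to $\delta(p)^m$, so Lemma \ref{cayley} gives
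\[
f^\sharp_p((g,1))=C\,\delta(p)^m\,\eta(\nu(\eps))\,1_{\mathcal U^+}(x)\,1_{\mathcal U^-}(y)\,\eta(\nu_A(p^{-m}a))\,\hat\phi(p^{-m}a).
\]
Here $\phi=1_U\cdot\theta_p\circ\nu_A$ and $\hat\phi(a)=\int_A\phi(b)\psi(\tr ab)db$.

For a suitable $c_0$, the function $\hat\phi$ is supported in $p^{-\bc-c_0}\mathcal O_A$. So only $a\in\mathcal O_A$ occur. For these, $\mathcal K_p\ell(a)\mathcal K_p=(1+\mathcal U^+)\ell(UaU)(1+\mathcal U^-)$. The function $\eta(\nu_A(a))\hat\phi(a)$ is bi-invariant under $U$. This proves the invariance.

The Haar measure on $G$ is proportional to $\delta(a)^{-1}dx\,d^\times a\,dy$. By \eqref{cass}, after replacing $a$ by $p^ma$, the zeta integral is
\[
C'\,\alpha_p^m\,\xi(\nu(\eps))\int_{A^\times}\hat\phi(a)\,\xi(\nu_A(a))\,c_\varrho(a)\,|\nu_A(a)|^\rho\delta(a)^{-1/2}\,d^\times a.
\]
On a simple factor of $A$ of degree $n'$ we have $|\nu_A|^\rho\delta^{-1/2}=|\nu_A|^{(n'-1)/2}$. So this is the Godement--Jacquet integral of $\hat\phi$ at $0$. By the local functional equation \cite{GJ}, up to a fixed sign it equals $\gamma(0,\varrho\times\xi_p,\psi_p)^{-1}$ times the integral of $\phi(-a)\xi(\nu_A(a))^{-1}c_\varrho(a^{-1})$ over $-U$. The latter is $\xi(\nu_A(-1))\omega_\varrho(-1)\mathrm{vol}(U)$. Finally, $\nu(\eps)\nu_A(-1)=(-1)^n$.
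\end{proof}

\section{The Archimedean Computations}\label{s4}

Here $\eps=\eps_\infty$, and we treat all archimedean places together. Put $\langle\beta,x\rangle=-\Tr_{E/\Q}\tr(\beta x)$, and write $\beta>0$ if the hermitian element $\beta J^{-1}$ is positive definite. The group $H(F_\infty)$ acts on the tube domain $\{x+\ii y:y>0\}\subset\g\otimes\C$. The stabilizer $\mathcal K_H$ of $\eps$ has complexification $\gamma_\infty\mathbf m((B\otimes\C)^\times)\gamma_\infty^{-1}$. Let $\mathfrak p^+$ and $\mathfrak p^-$ be the conjugates by $\gamma_\infty$ of the upper and lower nilpotent subalgebras. The functions $X$ and $\jmath=(\jmath_\sigma)_\sigma$ are defined on all of $H(F_\infty)$. Put $\|\jmath\|=\prod_\sigma|\jmath_\sigma|$.

For $Y\in\g\otimes\C$ let $\partial_Y\in\mathfrak p^+$ be the derivative of $\gamma_\infty\mathbf u(tY)\gamma_\infty^{-1}$ at $t=0$. Acting on the right, it kills $\jmath$ and differentiates $X$ in the direction $Y$. Let $\mathcal P\mapsto D_{\mathcal P}$ be the algebra homomorphism from polynomials on $\g\otimes\C$ to $\mathrm{Sym}(\mathfrak p^+)$ that sends $\langle\cdot,Y\rangle$ to $\partial_Y/(8\pi\ii)$. Such operators go back to Shimura and Harris, and are used in \cite{EHLS,L1}.

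\subsection{The section and its zeta integral}

For $\theta=\chi|\cdot|^j\in\mathcal X$ put
\[
k_\sigma=\rho+1-t_\sigma-j,\qquad\kappa_{\sigma,i}=l_{\sigma,i}-k_\sigma,\qquad j'=j+\lambda-1.
\]
Then $\kappa_{\sigma,i}\ge j'\ge0$, and $\kappa-j'$ does not depend on $\theta$. The function
\[
f^0_s=\|\jmath\|^{-2\rho-1-s}\,\jmath^k
\]
lies in $I(\xi_\infty|\cdot|^s)$. In type C this uses the sign condition in \eqref{crit}.

Let $Q_\kappa=\prod_{\sigma,i}\det_{\sigma,i}^{\kappa_{\sigma,i}-\kappa_{\sigma,i+1}}$ on $A_\infty$, where $\det_{\sigma,i}$ is the $i$-th principal minor and $\kappa_{\sigma,n_\sigma+1}=0$. We also need a polynomial $\Delta$ on $\g\otimes\C$. In type C put $\Delta(\beta)=\N\nu_A(e\beta e)$. In types A and D let $\Delta$ be the product, over the real places of $F$, of the determinant or the Pfaffian respectively, normalized by $\Delta(\eps)=1$. It then satisfies $\Delta(a^*\beta a)=\N\nu(a)\Delta(\beta)$. In every type,
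\begin{equation}\label{Delta}
\Delta(\beta)=\N\nu_A(b)\qquad\text{if }\beta=b-b^*+\beta^-,\quad b\in A,\ \beta^-\in\mathfrak u^-.
\end{equation}
We define
\[
\mathcal P(\beta)=Q_{\kappa-j'}(e\beta e)\,\Delta(\beta)^{j'},\qquad f_{\infty,s}=\nu(2\eps)^{-k}\,I_0^{-1}\,D_{\mathcal P}f^0_s,
\]
where $I_0=\int\|\jmath(\mathbf w\mathbf u(x))\|^{-2\rho-1}dx$. Let $\varphi_\infty$ be the highest weight vector of the lowest $K$-type and $\varphi'_\infty$ the dual vector. For symplectic and unitary groups, formulas of the following shape were obtained in \cite{L2,EL} using the Weil representation.

\begin{prop}\label{arch}
The zeta integral converges for $\mathrm{Re}(s)\ge0$. There is $C_\infty\in\Qb^\times$, independent of $\theta$, such that
\[
\langle Z(f_{\infty,0})\varphi_\infty,\varphi'_\infty\rangle=C_\infty\prod_{\sigma,i}\frac{\Gamma(j+t_\sigma+\lambda_{\sigma,i})}{(2\pi\ii)^{j+t_\sigma+\lambda_{\sigma,i}}}.
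\]
\end{prop}

\begin{proof}
Every $g\in G(F_\infty)$ has a Harish-Chandra decomposition $(1+x)\ell(a)(1+y)$, and the matrix coefficient at $g$ is $\nu_A(a)^kQ_\kappa(a)$. By Lemma \ref{cayley} this is $f'((g,1))$, where
\[
f'(h)=\jmath(h)^{-k}\,Q_\kappa(-2eX(h)e)
\]
is smooth on $H(F_\infty)$. The product $f_{\infty,0}f'$ transforms under $P$ by the modulus. Since also $\|\jmath\|\ge1$ on $G\times1$, this gives the convergence.

Put $|\kappa|=\sum\kappa_{\sigma,i}$, the degree of $\mathcal P$. The invariance of \eqref{oint} gives
\[
\oint(D_{\mathcal P}f^0_0)\,f'=(-1)^{|\kappa|}\oint f^0_0\,(D_{\mathcal P}f').
\]
The operators $\partial_Y$ with $Y\in\mathfrak u^\pm$ kill $f'$. By \eqref{Delta} we may therefore replace $\mathcal P$ by $Q_\kappa(e\beta e)$ on the right. For $z\in A_\infty$, the linear form $\beta\mapsto\sum_\sigma\tr(e\beta e\,z)_\sigma$ corresponds to $Y=\frac12(z^*-z)$, and $\partial_Y$ moves $-2eXe$ in the direction $z$. Hence
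\[
D_{\mathcal P}f'=(8\pi\ii)^{-|\kappa|}\,\jmath^{-k}\cdot Q_\kappa(\partial)Q_\kappa.
\]
The last factor is a number. By Capelli's identity, adding $1$ to every entry of $\kappa$ multiplies it by $\prod(\kappa_{\sigma,i}+n_\sigma-i+1)=\prod(j+t_\sigma+\lambda_{\sigma,i})$. So it is $\prod\Gamma(j+t_\sigma+\lambda_{\sigma,i})$ times a nonzero rational number independent of $j$. The zeta integral is this number times
\[
\nu(2\eps)^{-k}\,(-4)^{-|\kappa|}\,(2\pi\ii)^{-|\kappa|}\,I_0^{-1}\oint\|\jmath\|^{-2\rho-1}.
\]
When $j$ increases by one, $\nu(2\eps)^{-k}$ is multiplied by $\N\nu(2\eps)=(-4)^{\sum n_\sigma}$ and $|\kappa|$ increases by $\sum n_\sigma$. So the product of the first two factors is constant. The quotient of the two integrals is a constant in $\pi^{-d_1}\Qb^\times$. Finally, $|\kappa|+d_1=\sum(j+t_\sigma+\lambda_{\sigma,i})$.
\end{proof}

\subsection{The Whittaker functions}

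\begin{prop}\label{whit}
Let $\beta\in\g\otimes\R$ be invertible. Then $W_\beta(h,f_{\infty,s})$ is entire in $s$.

(1) If $\beta>0$, its value at $s=0$ is $D_{\mathcal P}$ applied to $h\mapsto\nu(c\eps+d)^{-k}\mathbf e(\langle\beta,h\eps\rangle)$. In particular,
\begin{equation}\label{Winf}
W_\beta(\mathbf u(x)\mathbf m(a),f_{\infty,0})=\nu(a^*)^k\,\widetilde{\mathcal P}(a^*\beta a)\,\mathbf e(\langle\beta,x+a\eps a^*\rangle).
\end{equation}
Here $\widetilde{\mathcal P}$ is a polynomial with top homogeneous part $\mathcal P$, and its part of degree $|\kappa|-r$ has coefficients in $\pi^{-r}\Qb$.

(2) If $\beta$ is not positive, the value at $s=0$ is zero, except possibly in type C when $\beta J^{-1}$ has at most one negative eigenvalue at each real place.
\end{prop}

\begin{proof}
At a real place, a $\mathcal K_H$-eigenvector restricted to $\mathbf w\mathbf u(x)$ is a multiple of $\det(x+\eps)^{-s_1}\det(x-\eps)^{-s_2}$. Here $\det$ is the determinant of the Jordan algebra of hermitian elements. By \cite[Theorem 4.2]{S2}, its Fourier transform at an invertible $\beta$ with $q$ negative eigenvalues is an entire function of $(s_1,s_2)$ divided by $\prod_{i=0}^{q-1}\Gamma(s_2-i\,d_2)$. Here $d_2=1,\frac12,2$ in types A, C, D. This gives the holomorphy.

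(1) We have
\[
W_\beta(1,f^0_0)=\int\|\nu(\eps-x)\|^{-2\rho-1}\cdot\nu(\eps-x)^k\,\mathbf e(-\langle\beta,x\rangle)\,dx.
\]
The first factor is $I_0$ times the Poisson kernel of the lower tube domain at $-\eps$. The second is holomorphic on that domain. It is bounded if $\nu(\eps-x)^k$ is replaced by a power of $\det(\eps-x)$ whose exponent has negative real part. The Poisson formula and continuation in this exponent give $W_\beta(1,f^0_0)=I_0\,\nu(2\eps)^k\mathbf e(\langle\beta,\eps\rangle)$. The formula for general $h$ follows from $H(F_\infty)=P(F_\infty)\mathcal K_H$.

The derivative of $\gamma_\infty\mathbf u(tY)\gamma_\infty^{-1}\eps$ at $t=0$ is $4Y$. So at $h=\mathbf u(x)\mathbf m(a)$, the operator $\partial_Y/(8\pi\ii)$ multiplies the exponential by $\langle a^*\beta a,Y\rangle$. Leibniz's rule gives \eqref{Winf}.

(2) In type C the section $f^0_0$ has $s_2=j-\frac12$. For $q\ge2$ the factor $\Gamma(s_2-\frac12)$ has a pole, since $j\le0$. In types A and D the operator $D_\Delta$ is a $\mathcal K_H$-eigenvector. So $D_\Delta^{j'}f^0_s$ is a polynomial in $s$ times $\|\jmath\|^{-2\rho-1-s-j'}\jmath^{k+j'}$. This function has $s_2=s+j+w-\lambda$. At $s=0$ this is a nonpositive integer by \eqref{crit}, so $\Gamma(s_2)$ has a pole.
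\end{proof}

\section{Fourier Expansions and Congruences}\label{s5}

Let $\theta\in\mathcal X$ have conductor dividing $p^{\bc}$, and let $m\ge\bc+c_0$. We enlarge $c_0$ when needed, independently of $\theta$. Let $f_s$ be the product of $f_{\infty,s}$, $f_{p,s}$ and the sections $f_v$ evaluated at $\theta_v|\cdot|^s$. Let $L_\beta^p(\xi)$ be the Hecke $L$-value $L^p(0,\xi\chi_\beta)$ in type C, and $1$ otherwise.

\begin{prop}\label{fourier}
The series $\mathbf E(h;f_s)$ is holomorphic at $s=0$. Its value $\mathbf E_{\theta,m}$ is killed by $(\mathfrak p^-)^{|\kappa|+1}$. For $h'\in H(\A^{p\infty})$,
\[
\mathbf E_{\theta,m}(h_\infty h')=\sum_{\beta>0}c_\theta(\beta,h')\,W_\beta(h_\infty,f_{\infty,0}),\qquad
c_\theta(\beta,h')=\Phi(\beta)\,L^p_\beta(\xi)\prod_{v\nmid p\infty}S_{\beta,h'_v}(\theta_v).
\]
\end{prop}

\begin{proof}
The section $f_{p,s}$ is supported in the big cell. So when $h_p=1$, the $\beta$-th Fourier coefficient is the product of the local integrals $W_\beta$. It vanishes for singular $\beta$ by \eqref{Wp}. For invertible $\beta$ it is holomorphic at $s=0$, by Propositions \ref{away} and \ref{whit} and because $j\le0$ in type C. If $\mathbf E$ had a pole, its leading coefficient would vanish on $H(\A^p)$, and hence everywhere by weak approximation. So there is no pole.

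It remains to treat the exception in Proposition \ref{whit}(2). There $\beta J^{-1}$ has exactly one negative eigenvalue at some real place. At that place $\chi_1\chi\chi_\beta$ has sign $(-1)^j$, so its $L$-function has a trivial zero at $j$, unless $j=0$ and the character is trivial. In the latter case the missing Euler factor at $p$ supplies the zero.

Finally, the function differentiated in Proposition \ref{whit}(1) is killed by $\mathfrak p^-$. This gives the assertion on $\mathfrak p^-$ on $H(\A^p)$, and hence everywhere.
\end{proof}

\begin{prop}\label{cong}
Fix $h'\in H(\A^{p\infty})$. Then $\mathbf E_{\theta,m}(h'\gamma_p)\in\mathbf p^{\mathbf k}\,\Qb$. There is $C$, independent of $\bc$ and of $m\ge\bc+c_0$, such that for all $a_\theta$ as in Theorem \ref{main}(a),
\[
\Bigl|\sum_\theta a_\theta\,\iota\bigl(R(\theta)\mathbf E_{\theta,m}(h'\gamma_p)\bigr)\Bigr|_p\le C\sup\Bigl|\sum_\theta a_\theta\hat\theta\Bigr|_p.
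\]
\end{prop}

\begin{proof}
Restrict $h\mapsto\mathbf E_{\theta,m}(hh')$ along \eqref{sl2}. For $a\in(K^+\otimes\C)^\times$ we have $\nu(a)^k\mathcal P(a\beta a)=a^{\mathbf k}\mathcal P(\beta)$, with $\mathbf k$ as in \eqref{period}. So the restriction is a nearly holomorphic Hilbert modular form of weight $\mathbf k$, which does not depend on $\theta$. Its degree is bounded and its level away from $p$ is fixed. It is invariant under a fixed unipotent lattice at $p$, because the supports of the functions $\Phi$ lie in a fixed compact set.

Define $\alpha(\beta)\in K^+$ by $\langle\beta,z\zeta\rangle=\Tr(\alpha(\beta)z)$ for $z\in K^+$. A lattice contains only finitely many $\beta>0$ with given $\alpha(\beta)$. In \eqref{Winf} the lower terms of $\widetilde{\mathcal P}$ contribute only terms of positive degree in $(\pi y)^{-1}$. Hence the restriction has algebraic coefficients, and
\[
a(\alpha;0)=\sum_{\beta>0,\ \alpha(\beta)=\alpha}c_\theta(\beta,h')\,\mathcal P(\beta).
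\]
By Proposition \ref{katz}, it suffices to show that $\iota(R(\theta)c_\theta(\beta,h')\mathcal P(\beta))$ is the integral of $\hat\theta$ against a measure whose norm is bounded independently of $\beta$, $\bc$ and $m$. By convolution we may check this for each factor.

The finite product $\prod S_{\beta,h_v'}(\theta_v)$ comes from a combination of Dirac measures of norm at most $\prod C_v$.

In type C, Deligne and Ribet \cite{DR} show that $(1-\xi\chi_\beta(\mathfrak a)|\mathfrak a|^{-1})L^p_\beta(\xi)$ comes from an integral measure. Multiplying by $1+\xi\chi_\beta(\mathfrak a)|\mathfrak a|^{-1}$ gives the same for $R(\theta)L^p_\beta(\xi)$.

There remains $\iota(\Phi(\beta)\mathcal P(\beta))$, for $\beta$ in the support of $\Phi$. Since $\iota(\eps_\infty)=\eps_p$, the element $\iota(e_\infty\beta e_\infty)$ is $b=e_p\beta e_p\in U$. The polynomial $\iota\Delta$ is defined over $\Q_p$. This is clear in type C. In types A and D it is a multiple of a polynomial over $\Q$ and takes the value $1$ at $\eps_p$. By \eqref{Delta} and the condition $\beta^+\in p^{2m}\mathcal V^+$, for large $c_0$ we can write
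\[
\iota\Delta(\beta)=\N(x_\beta),\qquad x_\beta=\nu_A(b)\,u,\quad u\in1+p^{\bc}\Z_p.
\]
As $\theta_p(u)=1$ and $j'=j+\lambda-1$, we obtain
\[
\iota(\Phi(\beta)\mathcal P(\beta))=(\iota Q_{\kappa-j'})(b)\,\N(x_\beta)^{\lambda-1}\cdot\hat\theta(x_\beta).
\]
The factor in front of $\hat\theta(x_\beta)$ is independent of $\theta$ and is bounded, since $U$ is compact.
\end{proof}

\section{Algebraicity and the $p$-adic Interpolation}\label{s6}

\subsection{The integral representation}

Let $\varphi=\otimes\varphi_v\in\Pi$ and $\varphi'=\otimes\varphi'_v\in\overline\Pi$ be the products of the vectors fixed above. For $m\ge\bc+c_0$ put
\[
\mathcal E_{\theta,m}(g_1,g_2)=\xi(\nu(g_2))^{-1}\,\mathbf E_{\theta,m}\bigl((g_1\ell(p)^{-m},g_2)\,\gamma_p\bigr).
\]

\begin{thm}\label{intrep}
The forms $\mathcal E_{\theta,m}$ lie in a finite dimensional space $\mathcal W$ independent of $\theta$ and $m$. The quotient in \eqref{L} is holomorphic at $s=j$, and
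\begin{equation}\label{global}
\iint\mathcal E_{\theta,m}(g_1,g_2)\,\varphi(g_1)\varphi'(g_2)\,dg_1dg_2=C_pC_\infty\,\alpha_p^m\,\theta_p(-1)^n\,\mathcal L(\theta)\,\langle\ff,\ff\rangle.
\end{equation}
\end{thm}

\begin{proof}
Combine \eqref{basic} with Propositions \ref{away}, \ref{atp} and \ref{arch}. The left side is holomorphic at $s=0$ by Proposition \ref{fourier}, and the archimedean integral is nonzero there. This proves the holomorphy and \eqref{global}.

A section is determined by its restriction to $G\times1$. So by Proposition \ref{atp}, the form $\mathcal E_{\theta,m}$ is invariant under $\mathcal K\times\mathcal K$ for a fixed group $\mathcal K=\mathcal K^p\mathcal K_p$. There are only finitely many values of $j$. Hence its archimedean $K$-types lie in a fixed finite set, and it is killed by a fixed power of $\mathfrak u^+\times\mathfrak u^-\subset\mathfrak p^-$. It is therefore killed by a fixed ideal of finite codimension in the center of the enveloping algebra. Harish-Chandra's finiteness theorem gives $\mathcal W$.
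\end{proof}

Put $Y=G(\A^{p\infty})$. By weak approximation $G(F)Y$ is dense in $G(\A)$. So automorphic forms on $G$ and on $G\times G$ are determined by their values on $Y$ and $Y\times Y$. We now relate these values to Proposition \ref{cong}.

The section $f_{\infty,s}$ is an eigenvector for $T(F_\infty)\times T(F_\infty)$, which lies in $\gamma_\infty\mathbf m((K\otimes\C)^\times)\gamma_\infty^{-1}$. Since the integral in Proposition \ref{arch} is nonzero, $\mathcal E_{\theta,m}$ has weight $-\bl$ in the first variable and $\bl$ in the second.

Some power of the ideal of $K$ generated at $p$ by $pe_p+e_p^*$ is principal. Divide a generator by its conjugate and take a further power. This gives $m_0\ge1$ and $\tau_0\in T(F)$, a unit outside $p$, with $\tau_{0,p}\in\ell(p^{m_0}U)$. Let $m$ be a multiple of $m_0$ and $\tau=\tau_0^{m/m_0}$. Left invariance under $\tau$ gives, for $y_1,y_2\in Y$,
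\begin{equation}\label{value}
\mathcal E_{\theta,m}(y_1,y_2)=(e_\infty\tau)^{-\bl}\,\xi(\nu(y_2))^{-1}\,\mathbf E_{\theta,m}\bigl((\tau^{p\infty}y_1,y_2)\gamma_p\bigr).
\end{equation}
Since $\iota(e_\infty\tau)=e_p\tau\in p^mU$, we have
\begin{equation}\label{tau}
|\iota(e_\infty\tau)^{-\bl}|_p=p^{m\sum l_{\sigma,i}}.
\end{equation}

\subsection{The algebraicity}

\begin{proof}[Proof of Theorem \ref{alg}]
We adapt the argument of \cite[Appendix]{BS}. Let $\mathcal S$ be the space of $\mathcal K$-fixed vectors of weight $\bl$ in $\Pi$. This weight has multiplicity one in $\Pi_\infty$, so $\mathcal S$ has a basis $(\ff_a)$ of arithmetic forms. By \eqref{basic} and its symmetric version, pairing $\mathcal E=\mathcal E_{\theta,m}$ with $\mathcal S$ in the first variable gives elements of $\mathcal S$, and pairing it with $\overline{\mathcal S}$ in the second gives elements of $\overline{\mathcal S}$. Hence
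\[
\mathbf p^{-\mathbf k}\mathcal E=\mathcal E_1+\mathcal E_2,\qquad\mathcal E_1\in\overline{\mathcal S}\otimes\mathcal S,\quad\mathcal E_2\in\mathcal S_1\otimes\mathcal S_2,
\]
with $\mathcal S_1$ orthogonal to $\overline{\mathcal S}$ and $\mathcal S_2$ orthogonal to $\mathcal S$. We take $\mathcal S_1$ and $\mathcal S_2$ minimal.

Regard all these forms as functions on $Y$ or $Y\times Y$, and let $\mathrm{Aut}(\C/\Qb)$ act on their values. It preserves $\mathcal S$ and $\overline{\mathcal S}$. It fixes $\mathbf p^{-\mathbf k}\mathcal E$, by \eqref{value} and Proposition \ref{cong}. The space $\mathcal S_1$ is the smallest first factor needed to write the class of $\mathcal E$ modulo $\mathcal S$ in the second variable. So it is preserved, and likewise $\mathcal S_2$. The sum of $\overline{\mathcal S}\otimes\mathcal S$ and $\mathcal S_1\otimes\mathcal S_2$ is direct. Therefore $\mathcal E_1$ is fixed, that is,
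\[
\mathcal E_1=\mathbf p^{-2\bl}\sum c_{ab}\,\overline{\ff_a}\otimes\ff_b,\qquad c_{ab}\in\Qb.
\]
So the left side of \eqref{global} lies in $\mathbf p^{\mathbf k-2\bl}\langle\ff,\ff\rangle^2\,\Qb$, and the theorem follows.
\end{proof}

\subsection{The $p$-adic $L$-function}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The evaluations at points of $Y\times Y$ span the dual of $\mathcal W$. So the linear form on the left of \eqref{global} is a fixed finite combination of such evaluations. Given $\bc$, choose a multiple $m$ of $m_0$ with $\bc+c_0\le m<\bc+c_0+m_0$, and use this $m$ for all $\theta$.

Apply \eqref{value} at each of the finitely many points. The elements $\tau^{p\infty}$ lie in a compact group, so only finitely many classes $\tau^{p\infty}y_1\mathcal K^p$ occur as $m$ varies. The factors $\theta(\nu(y_2))^{-1}$ and $\theta_p(-1)^n$ are values of $\hat\theta$ at fixed ideles; for the second one, note that $n[E:\Q]$ is even. Absorbing them into $a_\theta$ translates the function $\sum a_\theta\hat\theta$ and does not change its supremum. Now \eqref{global}, \eqref{tau} and Proposition \ref{cong} give
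\[
\Bigl|\sum a_\theta\,\mu(\theta)\Bigr|_p\le C\,|\iota\alpha_p|_p^{-m}\,p^{m\sum l_{\sigma,i}}\sup\Bigl|\sum a_\theta\hat\theta\Bigr|_p.
\]
By \eqref{slope} the factor is $p^{m\bh}$. Since $m-\bc$ is bounded, \eqref{kummer} follows.

(b) The characters $\hat\theta$ are distinct, hence linearly independent. By (a), the map $\hat\theta\mapsto\mu(\theta)$ is a bounded linear form on their span. This span is dense in the continuous functions on $\mathrm{Cl}_E^+(p^\infty)$, or in type C in those with the prescribed signs. So the form extends uniquely.

(c) Let $\phi$ be a function on $\Gamma$ that is a polynomial of degree less than $\bd$ on each coset of $\Gamma^{p^c}$. Then $\hat\theta_0\cdot\phi(\langle\mathbf N\rangle)$ is a combination of characters $\hat\theta$, where $\theta\in\mathcal X$ has conductor dividing $p^{c+c_1}$ and $c_1$ is fixed. So the values $\mu(\theta)$ define a linear form $\boldsymbol\mu$ on such functions, and (a) gives
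\[
\Bigl|\int_{x_0\Gamma^{p^c}}(x-x_0)^{j'}d\boldsymbol\mu\Bigr|_p\le C'p^{c(\bh-j')}\qquad(0\le j'<\bd).
\]
By the theorem of Amice--V\'elu and Vishik \cite[Th\'eor\`eme II.3.2]{Cz}, when $\bh<\bd$ such a form extends uniquely to a distribution of order at most $\bh$.
\end{proof}

We finish with the remaining critical points in type C. They are the $\theta=\chi|\cdot|^j$ with $1\le j\le\lambda$ and $(\chi_1\chi)_v(-1)=(-1)^{\rho+j}$ for $v|\infty$. For these, define $\mathcal L^+(\theta)$ by \eqref{L} with the extra factor
\[
\bigl((2\pi\ii)^{-j}\Gamma(j)\bigr)^{[F:\Q]}\,\gamma(s,(\chi_1\chi)_p,\psi_p)^{-1}.
\]

\begin{cor}\label{right}
In type C, Theorems \ref{alg} and \ref{main} hold for this set of characters, with $\mathcal L^+$ in place of $\mathcal L$, with $R(\theta)=1-(\chi_1\theta)(\mathfrak a)^{-2}$, and with $j=1$ for $\theta_0$.
\end{cor}

\begin{proof}
We use the global functional equation and the properties of the $\gamma$-factors in \cite{LR,Y,Kk}. The $\epsilon$-factors away from $p\infty$ contribute an algebraic constant times a value of $\theta$ at a fixed idele. At $p$, multiplicativity gives the product of the $\gamma$-factors of $\xi_p$, $\varrho\times\xi_p$ and $\varrho^\vee\times\xi_p$. Moreover,
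\[
\gamma(s,\varrho^\vee\times\xi_p,\psi_p)\,\gamma(1-s,\varrho\times\xi_p^{-1},\psi_p)=\omega_\varrho(-1)\,\xi_p(-1)^\rho.
\]
At a real place $\sigma$, the $\gamma$-factor at $j$ is
\[
\frac{(2\pi\ii)^j}{2\Gamma(j)}\prod_i\ii^{2\lambda_{\sigma,i}+1}(2\pi)^{2j-1}\frac{\Gamma(1-j+\lambda_{\sigma,i})}{\Gamma(j+\lambda_{\sigma,i})}.
\]
On comparing with \eqref{L} at $1-j$, the signs depending on $\theta$ combine to $(-1)^{j\rho[F:\Q]}\chi_p(-1)^\rho=\hat\theta(-1_p)^\rho$. Hence $\iota\mathcal L^+(\theta)=C\,\hat\theta(u)\,\iota\mathcal L'(\theta^{-1}|\cdot|)$. Here $\mathcal L'$ is \eqref{L} for $\chi_1^{-1}$, the constant $C$ is algebraic, and $u$ is a fixed idele with $\hat\theta(u)$ algebraic. Now apply the theorems to $\chi_1^{-1}$.
\end{proof}

\begin{rem}
We list what is not proved here.

(1) We do not treat primes at which $\eps_p$ does not exist, such as inert primes for unitary groups of unequal signature. There is then no ordinary CM point, and bounded measures should not be expected. For $n=1$ and $F=\Q$, the $L$-function is that of a CM newform with $a_p=0$, whose $p$-adic $L$-functions are unbounded \cite{Po}.

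(2) For $\bh\ge\bd$ the congruences \eqref{kummer} still hold, but the critical values no longer determine a distribution of order $\bh$.

(3) The weight $\bl$ is fixed, and in type A so is the infinity type of $\chi_1$. We do not construct $p$-adic $L$-functions for families.
\end{rem}

\end{document}
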